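\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ser}[1]{\Q\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sys}{\mathfrak S}

\title{A Compactness Theorem for Recursion Schemes of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every system of equations between finite or infinite trees, in finitely many unknown contexts, is equivalent to a finite subsystem. Under every substitution, the subsystem also finds a violation at the same least depth as the whole system. Contexts are the parameters of recursion schemes of order two, safe or not. For the parameters of schemes of order three the statement is false. As a consequence, every equivalence of total deterministic macro tree transducers has a finite inductive invariant made of tree equations. We also show that equivalence is decidable for transducers without nested calls. The finite subsystem is not obtained effectively, and equivalence of arbitrary schemes of order two remains open.
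\end{abstract}

\section{Introduction}

Safe recursion schemes generate the same trees as higher-order pushdown automata~\cite{KNU}, and unrestricted schemes correspond to collapsible automata~\cite{HMOS}. Parys~\cite{Parys} proved that the two hierarchies differ: some scheme of order two generates a tree that lies outside the whole safe hierarchy. The corresponding questions about word languages were recently answered by Uezato~\cite{Uezato}.

These theorems compare classes of devices. The companion problem is to compare two given devices, that is, to decide whether they generate the same tree. This is decidable at order one, by the theorem of S\'enizergues~\cite{Sen}, and undecidable at order four, as shown by Xiao and Sun~\cite{XS}. At order two it is open. It contains there the case of monadic inputs of another old problem, the equivalence of macro tree transducers~\cite{Maneth}.

One property has governed the known answers to questions of this kind. Many positive results~\cite{SMK} rest on \emph{compactness}: infinitely many equations on the stored data say no more than finitely many of them. For data being words this is Ehrenfeucht's conjecture, proved by Albert and Lawrence~\cite{AL} and by Guba~\cite{Guba}. The negative results~\cite{BPS,XS} use a failure of compactness to implement the zero test of a counter machine. A scheme of order two stores trees and contexts, in which holes may be copied without bound. We prove that compactness holds for such data.

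An \emph{equation} is a pair of finite or infinite trees. For a set $E$ of equations and a tree homomorphism $h$, let $d_h(E)$ be the least depth at which $h(t)$ and $h(t')$ differ for some $(t,t')\in E$. We put $d_h(E)=\infty$ when $h$ satisfies all the equations.

\begin{thm}\label{thm:trees}
Every set $E$ of equations over a finite ranked alphabet has a finite subset $E_0$ such that $d_h(E)=d_h(E_0)$ for every tree homomorphism $h$. In particular, $E$ and $E_0$ have the same solutions.
\end{thm}

Infinite trees are needed because the two sides of an equation may themselves be produced by recursion. Section~\ref{sec:two} restates the theorem for schemes and shows that it fails one order higher. We derive it from a statement about power series in noncommuting variables.

\begin{thm}\label{thm:series}
Let $Z$ be a finite alphabet. Every set $\mathcal F\subseteq\ser Z$ has a finite subset $\mathcal F_0$ such that
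\[
 \min_{F\in\mathcal F}\ord h(F)=\min_{F\in\mathcal F_0}\ord h(F)
\]
for every substitution $h$ of series without constant term for the letters of $Z$.
\end{thm}

For transducers we obtain the following; the definitions are in Section~\ref{sec:two}.

\begin{thm}\label{thm:mtt}
Consider two states without parameters of a total deterministic macro tree transducer.
\begin{enumerate}
\item They are equivalent if and only if some finite invariant contains their equality.
\item If the transducer has no nested calls, their equivalence is decidable.
\end{enumerate}
\end{thm}

These results fall short of deciding equivalence at order two. Our proof does not compute $E_0$. Moreover, checking a proposed invariant means checking an implication between finite systems of equations, and such implications are undecidable in general~\cite{Goldfarb}.

\subsection{Related Work}

The proofs of Ehrenfeucht's conjecture represent words by matrices of a fixed size and apply Hilbert's basis theorem. Seidl, Maneth and Kemper~\cite{SMK} used the basis theorem to obtain finite invariants for tree-to-string transducers. A context with repeated holes is naturally a sum of words, and matrices of a fixed size do not represent such sums faithfully, because they satisfy polynomial identities.

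Whether polynomial equations over a free associative algebra are compact is asked in~\cite[Problem 7.7]{DMR} and~\cite{KM}. That special case of Theorem~\ref{thm:series} does not suffice for Theorem~\ref{thm:trees}. Our concern is with equations and solutions that are infinite series, and with preserving the order of vanishing.

Several ingredients are borrowed. Mikhalev, Mustafa and Umirbaev~\cite{MMU} prove compactness for various algebras by representing them in differential algebras, where the Ritt--Raudenbush theorem~\cite{Ritt} applies. Our representation uses the usual product of symbols of differential operators, of the kind exploited by Makar-Limanov~\cite{ML85}. It involves infinitely many derivatives, so the Ritt--Raudenbush theorem does not apply, and we prove a replacement (Theorem~\ref{thm:diff}). That proof uses the differential Hensel lemma (cf.~\cite{Scanlon}), the Cauchy--Kovalevskaya normal form, and the choice of a centre by maximal contact, familiar from resolution of singularities (cf.~\cite{BM}).

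Transducers without nested calls are also called \emph{basic}. Seidl, Palenta and Maneth~\cite{SPM} decide equivalence for a subclass and point out that the general case is open. Our argument for this class follows the use of skew fields by Harju and Karhum\"aki~\cite{HK}.

\section{Preliminaries}

Ranked alphabets are finite, and trees may be infinite. An \emph{$r$-context} is a tree that may also have leaves $y_1,\dots,y_r$, called \emph{holes}. Each hole may occur any number of times.

A \emph{homomorphism} $h$ assigns an $r$-context, over some ranked alphabet, to each symbol of arity $r$. The tree $h(f(t_1,\dots,t_r))$ is $h(f)$ with every $y_i$ replaced by $h(t_i)$. We say that $h$ \emph{erases} $f$ if $h(f)$ is a single hole. An infinite chain of erased symbols evaluates to a special leaf $\bot$. Equations with constants and unknowns are the case in which $h$ fixes some of the symbols.

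By $\ser Z$ we denote the algebra of formal series in noncommuting letters from $Z$. The \emph{order} $\ord F$ is the length of a shortest word with a nonzero coefficient in $F$, and $\ord0=\infty$. An assignment of series without constant term, over some finite alphabet, to the letters of $Z$ extends to a continuous algebra homomorphism on $\ser Z$. Such a homomorphism is called a \emph{substitution}.

\section{Relation between Trees and Power Series}\label{sec:paths}

We encode a tree by its paths, as is customary for deterministic pushdown automata. Use a letter $(f,i)$ for each symbol $f$ of arity $r$ and each $i\in\{0,\dots,r\}$. The \emph{address} of a node is the word of letters $(f,i)$ that lists its proper ancestors and the directions taken at them.

For a context $C$, let $[C]_0$ be the sum of the words $w\,(f,0)$ over all nodes other than holes, where $w$ is the address of the node and $f$ is its label. For $i\ge1$, let $[C]_i$ be the sum of the addresses of the occurrences of $y_i$. Plugging trees $t_1,\dots,t_r$ into $C$ gives a tree whose series is $[C]_0+\sum_i[C]_i[t_i]_0$. If two trees first differ at depth $d$, then the difference of their series has order $d+1$.

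\begin{proof}[Proof of Theorem~\ref{thm:trees} from Theorem~\ref{thm:series}]
Suppose first that $h$ erases nothing. Then $\hat h(f,i)=[h(f)]_i$ defines a substitution. The formula for plugging gives $[h(t)]_0=\hat h([t]_0)$ for finite $t$, and by continuity for all $t$. Hence Theorem~\ref{thm:series}, applied to the series $[t]_0-[t']_0$ with $(t,t')\in E$, gives one finite subset that works for all such $h$.

In general, there are finitely many ways of choosing which symbols are erased, and to which holes. For each choice, perform the erasures in all equations. What remains of $h$ erases nothing and fixes $\bot$, so the first paragraph applies to the new equations. Take the union of the corresponding finite subsets of $E$.
\end{proof}

\section{Relation between Power Series and Derivatives}

We now pass to commutative algebra. Let $L$ be a field of characteristic zero with commuting derivations $\Delta=\{\partial_1,\dots,\partial_m\}$. A formal product of derivations is denoted by $\theta$, and its length by $|\theta|$. We call $L$ \emph{linearly closed} if every nonzero formal operator $\Lambda=\sum_\theta l_\theta\theta$ (a finite sum with $l_\theta\in L$) maps $L$ onto $L$.

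Every $L$ has a linearly closed extension. To solve $\Lambda u=b$, let $\mathcal D$ be the ring of formal operators and form the $\mathcal D$-module $(\mathcal D\oplus L)/\mathcal D(\Lambda,-b)$. It contains $L$, because $\mathcal D$ is a domain. Its symmetric algebra over $L$, with the two copies of $1$ identified, is a differential domain in which the class of $(1,0)$ is a solution. Pass to fractions and iterate.

Put $O=L[[\hbar]]$, with derivations acting on coefficients, and let $v$ be the order in $\hbar$. Notice that $v(\partial_ia)\ge v(a)$. A \emph{differential polynomial} in $Y$ is an ordinary polynomial in variables $Y_\theta$, evaluated at $y$ by $Y_\theta\mapsto\theta y$. Its \emph{order} is the largest $|\theta|$ that occurs in it. A \emph{differential series} is a sum $\sum_{j\ge0}\hbar^jP_j$ of differential polynomials, with no bound on their orders or degrees. Several unknowns are treated in the same way.

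\begin{thm}\label{thm:diff}
Let $L$ be linearly closed. Every set $\mathcal F$ of differential series over $\Q$ in $k$ unknowns has a finite subset $\mathcal F_0$ such that
\[
 \min_{F\in\mathcal F}v(F(y))=\min_{F\in\mathcal F_0}v(F(y))\qquad\text{for all }y\in O^k.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:series} from Theorem~\ref{thm:diff}]
Take independent variables $u_{a,j}$ for $a,j\in\N$, and put $\partial_1u_{a,j}=u_{a,j}$ and $\partial_2u_{a,j}=u_{a,j+1}$. Let $L$ be a linearly closed extension of the field that they generate. On $O$ define
\[
 x*y=\sum_{j\ge0}\frac{\hbar^j}{j!}\,(\partial_1^jx)(\partial_2^jy).
\]
This product is associative. Indeed, both bracketings of $x*y*z$ are obtained by applying
\[
 \exp\hbar(\partial_1\otimes\partial_2\otimes1+\partial_1\otimes1\otimes\partial_2+1\otimes\partial_1\otimes\partial_2)
\]
to $x\otimes y\otimes z$ and multiplying the factors.

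Write $u_a=u_{a,0}$ and $\sigma=\exp(\hbar\partial_2)$. Then $u_a*y=u_a\,\sigma(y)$, so
\[
 u_{a_0}*\dots*u_{a_{n-1}}=\prod_{i<n}\sigma^i(u_{a_i}).
\]
The elements $((\sigma-1)/\hbar)^ju_a$ have constant terms $u_{a,j}$, so they are algebraically independent over $\Q(\hbar)$. For $j<n$ they span the same space as the elements $\sigma^iu_a$ with $i<n$, which are therefore independent as well. Consequently, the map $a\mapsto u_a$ sends every nonzero homogeneous noncommutative polynomial to a nonzero element of $(O,*)$.

Identify letters with numbers. For $M\ge1$, let $\iota_M$ be the continuous homomorphism into $(O,*)$ given by $a\mapsto\hbar^Mu_a$. For every series $H$ we have $v(\iota_MH)\ge M\ord H$. If $H\ne0$, then by the previous paragraph there is a constant $c_H$ such that $v(\iota_MH)=M\ord H+c_H$ for all large $M$.

Given $F\in\ser Z$, replace each letter $z$ by $\hbar Y_z$ and each product by $*$. The result is a differential series $\widetilde F$. For a substitution $h$ we have $\iota_Mh(F)=\widetilde F(y)$, where $y_z=\iota_Mh(z)/\hbar$. Let $\mathcal F_0$ be given by Theorem~\ref{thm:diff} for the series $\widetilde F$. Suppose that $\ord h(F)<\ord h(F_0)$ for some $F\in\mathcal F$ and all $F_0\in\mathcal F_0$. For large $M$ the same strict inequalities hold between $v(\widetilde F(y))$ and $v(\widetilde F_0(y))$, which is a contradiction.
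\end{proof}

\section{Overview of the Proof}

If Theorem~\ref{thm:diff} fails, then there are series $F_1,F_2,\dots$ and points $y^{(1)},y^{(2)},\dots$ such that $F_{n+1}$ vanishes at $y^{(n)}$ to a smaller order than all earlier series do. We regard the sequence of points as a single point. We look for one series that divides all the others on a set of indices belonging to an ultrafilter. It is essential that \emph{one} set of indices serves all the series at once.

A collection of rings of sequences in which such a divisor always exists will be called tame. We take a maximal tame collection and show that no sequence $y$ is missing from it. There are two difficulties.
\begin{enumerate}
\item A family of series may vanish at $y$ to a high multiplicity. We then move the origin to a nearby zero of a suitable partial derivative, and rescale. This lowers the multiplicity (Section~\ref{sec:why}).
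\item The new origin has to be in the collection already. It satisfies a differential equation, which lets us eliminate all but finitely many of its derivatives in one direction. So it is a finite amount of data with respect to the other $m-1$ derivations, and we can use induction on $m$ (Section~\ref{sec:solving}).
\end{enumerate}

\section{Tame Systems}

Fix a linearly closed field $L$ and a nonprincipal ultrafilter on $\N$, whose members are called \emph{large}. A \emph{sequence} is an element of $O^U$ for some large $U$. An equality or inequality involving finitely many sequences is meant to hold on a large set. For infinitely many sequences we say explicitly that there is \emph{one} large set.

A sequence $a$ is a \emph{unit} if $v(a)=0$. Its \emph{residue} $\bar a$ is the class of its constant terms in the ultrapower $L^*$ of $L$, which is again a differential field. Thus $a$ is a unit exactly when $\bar a\ne0$.

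A \emph{$\Delta$-ring} is a subring $A$ of some $O^U$ that contains $\Q$, is closed under $\Delta$, and contains $\sum_j\hbar^ja_j$ whenever it contains all $a_j$. We write $A\preceq B$ if, on one large set, $A$ is contained in $B$. The $\Delta$-ring generated by $A$ and $y$ is denoted by $A\gen y$. It consists of the values $F(y)$ of differential series $F$ over $A$.

A countable family in $A$ is \emph{null} if, for each $j$, all but finitely many of its members lie in $\hbar^jA$. The coefficients of a differential series over $A$ form a null family, and every null family of coefficients defines such a series.

We repeatedly use two consequences of closure under sums. First, elements of $1+\hbar A$ are invertible in $A$. Second, if $B_1\subseteq B$ are closed under these sums, then
\begin{equation}\label{eq:absorb}
 B\subseteq B_1+\hbar B\quad\text{implies}\quad B=B_1 .
\end{equation}

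\begin{defi}
A \emph{$\Delta$-system} is a nonempty set $\sys$ of $\Delta$-rings that is directed and downward closed with respect to $\preceq$. A sequence \emph{belongs} to $\sys$ if it agrees on a large set with an element of a ring in $\sys$. The system is \emph{tame} if the following conditions hold.
\begin{itemize}
\item[(T1)] For every $A\in\sys$ and every nonempty $J\subseteq A$ there are $c\in J$ and $B\in\sys$ such that $J\subseteq cB$ on one large set.
\item[(T2)] If a unit belongs to $\sys$, then so does its inverse.
\item[(T3)] Every sequence with values in $\Q[[\hbar]]$ belongs to $\sys$.
\end{itemize}
\end{defi}

Suppose that $a$ and $b\ne0$ belong to a tame system and $v(a)\ge v(b)$. Applying (T1) to $\{a,b\}$, and then (T2) if necessary, we see that $a/b$ belongs to the system. In particular, a non-unit becomes divisible by $\hbar$ in a larger ring of the system. We often enlarge a ring in this way finitely many times, without changing its name.

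\begin{lem}\label{lem:initial}
A tame $\Delta$-system exists.
\end{lem}

\begin{proof}
Take the $\Delta$-rings below those generated by finitely many sequences with values in $\Q[[\hbar]]$. The derivations vanish on such sequences. Thus each of these finitely generated rings is an image of some $\Q[x_1,\dots,x_r][[\hbar]]$, and is Noetherian. The ideal generated by $J$ is then generated by finitely many members of $J$. One of them, say $c$, has the least order on a large set. If $c=0$, then $J$ vanishes on one large set. Otherwise we adjoin the finitely many quotients by $c$. This proves (T1), and the other conditions are clear.
\end{proof}

Our goal is the following proposition.

\begin{prop}\label{prop:main}
Every tame $\Delta$-system is contained in a tame $\Delta$-system to which all sequences belong.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:diff} from Proposition~\ref{prop:main}]
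Suppose that no finite subset works. We can then choose successively $F_1,F_2,\dots\in\mathcal F$ and $y^{(1)},y^{(2)},\dots\in O^k$ with
\[
 v(F_{n+1}(y^{(n)}))<v(F_j(y^{(n)}))\qquad\text{for all }j\le n.
\]
By Lemma~\ref{lem:initial} and Proposition~\ref{prop:main}, the $k$ coordinates of $y=(y^{(n)})_n$ lie in a ring of a tame system. So do all the $F_j(y)$, on one large set. By (T1) there are $j_0$ and a large $U$ such that $v(F_j(y^{(n)}))\ge v(F_{j_0}(y^{(n)}))$ for all $j$ and all $n\in U$. Taking $n\ge j_0$ in $U$ and $j=n+1$ gives a contradiction.
\end{proof}

We need two general lemmas. The first says that dividing by a common factor does not destroy convergence.

\begin{lem}\label{lem:content}
Let $\sys$ be tame and $A\in\sys$. For each $i$ in a nonempty set, let $(a_{i,\alpha})_\alpha$ be a null family in $A$. Then either all $a_{i,\alpha}$ vanish on one large set, or there are $B\in\sys$ and a nonzero $c$ among the $a_{i,\alpha}$ such that, on one large set, every $(a_{i,\alpha}/c)_\alpha$ is a null family in $B$.
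\end{lem}

\begin{proof}
Choose natural numbers $e(i,\alpha)$, tending to infinity for each fixed $i$, such that $a_{i,\alpha}\in\hbar^{2e(i,\alpha)}A$. Apply (T1) to the elements $a_{i,\alpha}/\hbar^{e(i,\alpha)}$. We obtain one of them, $c_1=a_{i_1,\alpha_1}/\hbar^{e_1}$, such that $a_{i,\alpha}\in\hbar^{e(i,\alpha)}c_1B$ for all $i,\alpha$.

Now apply (T1) to the $a_{i,\alpha}$ themselves. We obtain $c$ and, after enlarging $B$, have $a_{i,\alpha}\in cB$ for all $i,\alpha$. If $c=0$, the first alternative holds. Otherwise, $\hbar^{e_1}c_1\in cB$ shows that $a_{i,\alpha}/c\in\hbar^{e(i,\alpha)-e_1}B$ whenever $e(i,\alpha)\ge e_1$.
\end{proof}

The second lemma lets us forget a derivation and recover it later.

\begin{lem}\label{lem:forget}
Let $\Delta'\subseteq\Delta$. The $\Delta'$-rings below members of a tame $\Delta$-system form a tame $\Delta'$-system. Conversely, the $\Delta$-rings in a tame $\Delta'$-system $\mathfrak T$ form a tame $\Delta$-system.
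\end{lem}

\begin{proof}
The first claim is immediate. For the second, the $\Delta'$-ring generated by two $\Delta$-rings is closed under $\Delta$. So is the one generated by a $\Delta$-ring and the inverse of one of its units, or by a sequence with values in $\Q[[\hbar]]$. This gives directedness, (T2) and (T3).

For (T1), let $J$ be a subset of a $\Delta$-ring $A\in\mathfrak T$. Let $J'$ consist of all $\theta f$ with $f\in J$ and $\theta$ a product of derivations from $\Delta$. In $\mathfrak T$ we obtain an element $\theta c$, with $c\in J$, that divides all of $J'$. If $\theta c=0$, then $J$ vanishes on one large set. Otherwise $v(c)=v(\theta c)$, since derivations do not lower the order. Hence $J'\subseteq cB$ on one large set, for some $B\in\mathfrak T$.

The $\Delta'$-ring generated by $A$ and the quotients $f/c$ with $f\in J'$ is thus in $\mathfrak T$. It is closed under every $\partial\in\Delta$, because
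\[
 \partial(f/c)=(\partial f)/c-(f/c)\cdot(\partial c)/c
 \qquad\text{and}\qquad \partial f,\partial c\in J'.\qedhere
\]
\end{proof}

\section{Solving Equations in a Maximal System}\label{sec:solving}

We prove Proposition~\ref{prop:main} by induction on $m=|\Delta|$. The union of a chain of tame systems is tame, so by Zorn's lemma it is enough to treat a maximal tame $\Delta$-system. We fix such a system $\sys$ for this section and the next. If $m\ge1$, we assume the proposition for $m-1$ derivations.

For a differential series $G$, we write $G_\theta$ for its partial derivative with respect to the variable $Y_\theta$.

\begin{lem}\label{lem:regular}
Let $m\ge1$, let $A\in\sys$, and let $g$ be a differential polynomial over $A$ of order at most $n$. Suppose that $g(a)\in\hbar A\gen a$, and that $g_\theta(a)$ is a unit for some $\theta$ with $|\theta|=n$. Then $a$ belongs to $\sys$.
\end{lem}

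\begin{proof}
Replace $\partial_i$ by $\partial_i-\lambda_i\partial_m$ for $i<m$, where $\lambda_i\in\Q$, and put $\lambda_m=1$. This changes neither the $\Delta$-rings nor linear closedness. In the new variables, $g_{\partial_m^n}(a)$ equals the old sum $\sum_{|\theta|=n}g_\theta(a)\lambda^\theta$. Its residue is a nonzero polynomial in $\lambda_1,\dots,\lambda_{m-1}$. We may therefore assume that $s=g_{\partial_m^n}(a)$ is a unit.

Put $\Delta'=\Delta\setminus\{\partial_m\}$. By Lemma~\ref{lem:forget} and the induction assumption, $\sys$ is contained in a tame $\Delta'$-system $\mathfrak T$ to which all sequences belong. Let $B_1\in\mathfrak T$ be the $\Delta'$-ring generated by
\[
 A,\quad a,\ \partial_ma,\ \dots,\ \partial_m^na,\quad 1/s,
\]
and let $B$ be the $\Delta$-ring generated by the same elements. We show that $B=B_1$.

Order the products $\theta$ first by length and then by the exponent of $\partial_m$. We claim that every $\theta a$ lies in the ring $B_1+\hbar B$. If the exponent of $\partial_m$ is at most $n$, then $\theta a\in B_1$. Otherwise $\theta=\eta\partial_m^n$ with $|\eta|\ge1$. Applying $\eta$ to $g(a)\in\hbar B$ gives
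\[
 s\cdot\theta a+R(a)\in\hbar B,
\]
where $R$ is a polynomial over $A$ in variables that precede $Y_\theta$. The claim follows by induction.

The derivatives of $1/s$ are polynomials over $A$ in $1/s$ and the $\theta a$. Hence $B\subseteq B_1+\hbar B$, and $B=B_1$ by~\eqref{eq:absorb}. So $a$ lies in a $\Delta$-ring of $\mathfrak T$. By Lemma~\ref{lem:forget} these $\Delta$-rings form a tame system containing $\sys$, which equals $\sys$ by maximality.
\end{proof}

The next lemma is Newton's method. It does not yet say that the root belongs to $\sys$.

\begin{lem}\label{lem:newton}
Let $G$ be a differential series over a $\Delta$-ring, and let $z$ be a sequence. Suppose that $G(z)$ is not a unit and some $G_\theta(z)$ is a unit. Then there is a sequence $a$ with $G(a)=0$ and $v(z-a)=v(G(z))$.
\end{lem}

\begin{proof}
Work separately at each index of a large set. Let $\Lambda=\sum_\theta(G_\theta(z)\bmod\hbar)\,\theta$. This is a finite sum and a nonzero operator. For $z'\equiv z\pmod\hbar$, $d\ge1$ and $u\in L$ we have
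\[
 G(z'+\hbar^du)\equiv G(z')+\hbar^d\Lambda u\pmod{\hbar^{d+1}}.
\]
Since $\Lambda$ is surjective, we can remove the coefficients of $G(z)$ one by one, starting at $d=v(G(z))$. The limit $a$ is a root with $v(z-a)\ge v(G(z))$. The opposite inequality holds because $v(G(z)-G(a))\ge v(z-a)$.
\end{proof}

\begin{lem}\label{lem:residue}
Every element of $L^*$ is the residue of a sequence belonging to $\sys$.
\end{lem}

\begin{proof}
The residues of sequences belonging to $\sys$ form a differential subfield $K$ of $L^*$. Suppose that $\bar z\notin K$. We shall enlarge $\sys$, contradicting maximality.

\emph{Case 1: $\bar z$ is a root of a nonzero differential polynomial over $K$.}
Choose such a polynomial of least order $n$, and then of least degree. In characteristic zero, one of its partial derivatives with respect to a variable of order $n$ is a nonzero polynomial. By minimality, this derivative does not vanish at $\bar z$. Lift the coefficients to obtain a polynomial $g$ of order $n$ over a ring in $\sys$. By Lemma~\ref{lem:newton} we may change $z$, keeping its residue, so that $g(z)=0$.

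If $m\ge1$, Lemma~\ref{lem:regular} already gives a contradiction. If $m=0$, take $g$ monic of degree $d$, and consider the rings $C=A\gen z$ for $A\in\sys$ containing the coefficients of $g$. Every element of $C$ is an $A$-linear combination of $1,z,\dots,z^{d-1}$. The residues of these powers are linearly independent over $K$.

\emph{Case 2: there is no such polynomial.}
Consider the rings $C=A\gen{z,1/u(z)}$, where $A\in\sys$ and $u$ is a differential polynomial over $A$ such that $u(z)$ is a unit. They form a directed family. After enlarging $A$, the non-unit coefficients of $u$ lie in $\hbar A$. Deleting them does not change $C$, because elements of $1+\hbar C$ are invertible. So we may assume that all nonzero coefficients of $u$ are invertible in $A$.

Introduce a variable $W$ for $1/u(z)$, and fix a monomial well-order on the variables $Y_\theta$ and $W$. Dividing by $uW-1$ reduces every polynomial over $A$ to a combination of monomials not divisible by the leading monomial of $uW$. These monomials form a $K$-basis of $K[Y_\theta,W]/(\bar uW-1)$. By the assumption of this case, that ring embeds in $L^*$.

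\emph{Both cases.}
We have obtained a directed family of rings $C$ with the following property. After enlarging $A$, every element of $C$ has the form $\sum_\alpha a_\alpha b_\alpha$, where $(a_\alpha)$ is a null family in $A$, and the $b_\alpha\in C$ have residues linearly independent over $K$. Let $\sys'$ be the downward closure of this family. It satisfies (T3).

If such a sum has zero residue, then all its coefficients are non-units. All but finitely many already lie in $\hbar A$, so the sum lies in $\hbar C'$ for a larger ring $C'$ of the family. Moreover, the residues of the elements of all the rings $C$ form a field, namely the differential field generated by $K$ and $\bar z$. Hence for every unit $f$ there is $f'$ with $ff'\in1+\hbar C'$. This proves (T2).

For (T1), apply Lemma~\ref{lem:content} to the coefficients of the elements of $J\subseteq C$. Either $J$ vanishes on one large set, or $J\subseteq cC'$ on one large set, where $c$ is a coefficient of some $f\in J$. In the latter case $f/c$ has a coefficient equal to $1$. It is a unit, by linear independence, so $f$ divides all of $J$ by (T2).

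Thus $\sys'$ is tame. It contains $\sys$, and $z$ belongs to it, which is the desired contradiction.
\end{proof}

\begin{lem}\label{lem:hensel}
In Lemma~\ref{lem:newton}, suppose that $G$ is a series over a ring $A\in\sys$. Then $a$ belongs to $\sys$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:residue}, after enlarging $A$ we can write $a=a_0+\hbar a'$ with $a_0\in A$. Taylor's formula gives
\[
 0=G(a_0)+\hbar\sum_\theta G_\theta(a_0)\,\theta a'+\hbar^2H(a')
\]
for a differential series $H$ over $A$. Since $\bar a_0=\bar z$, the element $G(a_0)$ is not a unit, and some $G_\theta(a_0)$ is. The family $(G_\theta(a_0))_\theta$ is null. Enlarging $A$, we may therefore assume that $G(a_0)$ and all non-units of this family lie in $\hbar A$, and that its finitely many units are invertible in $A$. Then the polynomial
\[
 g=G(a_0)/\hbar+\sum_{\theta\colon G_\theta(a_0)\text{ is a unit}}G_\theta(a_0)\,Y_\theta
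\]
satisfies $g(a')\in\hbar A\gen{a'}$.

For $m\ge1$, Lemma~\ref{lem:regular} shows that $a'$ belongs to $\sys$. For $m=0$ we obtain $a'\in A+\hbar A\gen{a'}$, so $A\gen{a'}=A$ by~\eqref{eq:absorb}. In both cases $a$ belongs to $\sys$.
\end{proof}

\section{Why No Sequence Is Missing}\label{sec:why}

We finish the proof of Proposition~\ref{prop:main}. Suppose that $y$ does not belong to $\sys$.

A \emph{scale} is a sequence $t=(\hbar^{\gamma_n})_n$ with $\gamma_n\in\N$. Scales have zero derivatives and belong to $\sys$ by (T3). A \emph{coordinate} is a sequence of the form $z=(y-a)/t$, where $t$ is a scale, $a$ belongs to $\sys$, and $v(y-a)\ge v(t)$. No coordinate belongs to $\sys$.

Let $\sys'$ be the downward closure of the family of rings $A\gen z$, where $A\in\sys$ and $z$ is a coordinate. It is directed. Indeed, if $z'=(y-a')/t'$ is another coordinate and $v(t')\ge v(t)$, then
\[
 z=(a'-a)/t+(t'/t)\,z',
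\]
and both coefficients belong to $\sys$. The system $\sys'$ contains $\sys$, and $y$ belongs to it. It remains to prove that it is tame.

Condition (T3) is inherited. For (T2), let $F(z)$ be a unit. By Lemma~\ref{lem:residue} we can write $z=a_0+\hbar z'$, where $a_0$ belongs to $\sys$ and $z'$ is a coordinate. After enlarging $A$ we have $F(z)\in F(a_0)+\hbar A\gen{z'}$, with $F(a_0)$ invertible in $A$. So $F(z)$ is invertible in $A\gen{z'}$.

For (T1), let $J=\{F_i(z)\}$, where the $F_i$ are differential series over $A\in\sys$. Apply Lemma~\ref{lem:content} to their coefficients. Either $J$ vanishes on one large set, or, after removing a common factor, some member $F$ of the family has a unit coefficient. Taking residues of its coefficients gives a nonzero polynomial $\bar F$ over $L^*$. Let $\mu$ be the order of vanishing of $\bar F$, as an ordinary polynomial, at the point $(\theta\bar z)_\theta$. We use induction on $\mu$.

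If $\mu=0$, then $F(z)$ is a unit. By (T2) it divides all $F_i(z)$, and we are done.

Let $\mu\ge1$. There is an iterated partial derivative $G$ of $F$, of order $\mu-1$ with respect to the variables $Y_\theta$, such that $\bar G$ vanishes at that point to order exactly one. By Lemmas~\ref{lem:newton} and~\ref{lem:hensel}, some $a$ belonging to $\sys$ satisfies
\[
 v(z-a)=v(G(z))\ge1.
\]
We have $z\ne a$, so there is a scale $t$ with $v(t)=v(z-a)$. Then $z'=(z-a)/t$ is a coordinate, and
\begin{equation}\label{eq:unit}
 G(z)/t\ \text{ is a unit.}
\end{equation}

The series $F_i(a+tY)$ have coefficients in a ring of $\sys$, and take the values $F_i(z)$ at $z'$. Their coefficients of degree $j$ have order at least $j\,v(t)$. Since $\bar a=\bar z$, some coefficient of degree $\mu$ in $F(a+tY)$ has order exactly $\mu\,v(t)$. Hence Lemma~\ref{lem:content} supplies a common factor $c$ with $v(c)\le\mu\,v(t)$. There are two possibilities.
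\begin{itemize}
\item Suppose that $v(c)<\mu\,v(t)$. Take a series $F_i(a+tY)$ that has $c$ as a coefficient, and divide it by $c$. Its residue polynomial is nonzero and has degree less than $\mu$. So it vanishes at $(\theta\bar z')_\theta$ to order less than $\mu$.
\item Suppose that $v(c)=\mu\,v(t)$. Apply to $F(a+tY)/c$ the partial derivative that produced $G$ from $F$, and evaluate at $z'$. The result is $t^{\mu-1}G(z)/c$, which is a unit by~\eqref{eq:unit}. So the residue polynomial of $F(a+tY)/c$ is nonzero, and vanishes at $(\theta\bar z')_\theta$ to order less than $\mu$.
\end{itemize}
In either case the induction assumption applies to the family $F_i(a+tY)/c$ and the coordinate $z'$. The process takes finitely many rounds, so all the divisibilities hold on one large set. This proves (T1).

Thus $\sys'$ is a tame system strictly larger than $\sys$, which is impossible. Proposition~\ref{prop:main} is proved, and with it Theorems~\ref{thm:diff}, \ref{thm:series} and~\ref{thm:trees}.\qed

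\section{Consequences for Order Two}\label{sec:two}

\subsection{Recursion Schemes}

Fix a terminal alphabet and a type $\tau_1\to\dots\to\tau_k\to o$ in which each $\tau_j$ has order at most one. Let $G$ be a closed term of this type, defined by a recursion scheme. Applied to fresh terminals $X_1,\dots,X_k$, it generates a possibly infinite tree $T_G$. Applied to actual arguments, it generates $h(T_G)$, where $h$ fixes the old terminals and maps each $X_j$ to the context generated by the $j$-th argument. Safety plays no role here. Theorem~\ref{thm:trees} therefore gives the following.

\begin{cor}\label{cor:schemes}
Every family of pairs $(G_i,H_i)$ of terms of this type has a finite subfamily with the following property. For any arguments $\vec A$, if the trees of $G_i\vec A$ and $H_i\vec A$ differ for some $i$, then they differ, at no greater depth, for some pair in the subfamily.
\end{cor}

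We next show that the bound on the order is sharp. The example is a tree version of the polynomial $\prod_i(X-i)$ used as a zero test in~\cite{BPS,XS}.

\begin{prop}
For two unknowns of type $(o\to o\to o)\to o$, there is an infinite system of equations that is not equivalent to any finite subsystem.
\end{prop}

\begin{proof}
Let $U_n(x,y)$ be the infinite list with $x$ at position $n$ and $y$ at all other positions. Then $U_n(s,t)=U_i(s,t)$ if and only if $n=i$ or $s=t$. Consider the equations $\Phi(U_n)=\Psi(U_n)$ for $n\in\N$.

Take distinct leaves $a$ and $b$, put $\Phi_0(U)=a$ and $\Psi_0(U)=b$, and define
\[
 \Phi_{j+1}(U)=U(\Phi_j(U),\Psi_j(U)),\qquad
 \Psi_{j+1}(U)=U_j(\Phi_j(U),\Psi_j(U)).
\]
These functionals are defined by schemes. By induction on $j$, we have $\Phi_j(U_n)=\Psi_j(U_n)$ if and only if $n<j$. So the first $j$ equations never imply the next one.
\end{proof}

\subsection{Macro Tree Transducers}

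In this subsection all trees are finite. A \emph{total deterministic macro tree transducer} has ranked alphabets of input symbols, output symbols and \emph{states}. For every state $q$ of arity $r$ and every input symbol $\sigma$ of arity $n$, it has one right-hand side. This is an $r$-context over the output symbols and the \emph{calls} $p(x_l)$, where $p$ is a state, $1\le l\le n$, and the call has the arity of $p$. The transducer has \emph{no nested calls} if no call occurs below another one in a right-hand side.

An \emph{assignment} is a homomorphism that fixes the output symbols and maps states to contexts over them. Given assignments $h_1,\dots,h_n$, the assignment $\sigma(h_1,\dots,h_n)$ is obtained by substituting $h_l(p)$ for each call $p(x_l)$ in the right-hand sides for $\sigma$. By recursion, every input tree $s$ determines an assignment $h_s$.

States $q,q'$ of arity zero are \emph{equivalent} if $h_s(q)=h_s(q')$ for all $s$. Equivalence of two transducers is the special case concerning their disjoint union. An \emph{invariant} is a set $E$ of equations over output symbols and states such that, for every input symbol $\sigma$, the assignment $\sigma(h_1,\dots,h_n)$ satisfies $E$ whenever $h_1,\dots,h_n$ do. This includes the case $n=0$.

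\begin{proof}[Proof of Theorem~\ref{thm:mtt}(1)]
By induction on $s$, every $h_s$ satisfies every invariant. This gives one implication. For the other, let $E$ consist of all equations satisfied by every $h_s$. We show that $E$ is an invariant, following the argument of~\cite{SMK}.

Fix $\sigma$ and $e\in E$. We prove by induction on $i$ that $\sigma(h_1,\dots,h_n)$ satisfies $e$ whenever $h_1,\dots,h_i$ satisfy $E$ and the remaining assignments come from input trees. For $i=0$ this is the definition of $E$. For the step, fix all assignments other than $h_i$. The condition to be proved is then an equation on $h_i$. By the induction assumption it holds when $h_i$ comes from an input tree. So it belongs to $E$, and holds for every $h_i$ that satisfies $E$.

By Theorem~\ref{thm:trees}, some finite subset of $E$ has the same solutions as $E$, and so it is an invariant too. If $q$ and $q'$ are equivalent, then $(q,q')\in E$, and we add this equation to the subset.
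\end{proof}

For the decision procedure we use a theorem of Makar-Limanov~\cite{ML83}: the skew field of fractions $D$ of the Weyl algebra $A_1(\Q)$ contains a free associative algebra of rank two. Hence it contains free algebras of all finite ranks.

The ring $\mathcal R=D\otimes_\Q D^{\mathrm{op}}$ acts on $D$ by $(a\otimes b)x=axb$, and it is left Noetherian. Indeed, its subring $D\otimes A_1^{\mathrm{op}}$ is an iterated Ore extension of a skew field, hence Noetherian. Every element of $\mathcal R$ is moved into this subring by left multiplication with an invertible element $1\otimes b$, so every left ideal is generated by its intersection with the subring.

Arithmetic in $D$ is effective, using Ore fractions. Linear dependence over $\Q$ in $D$ can be decided by passing to a common denominator. Therefore equality in $\mathcal R$ is decidable.

\begin{proof}[Proof of Theorem~\ref{thm:mtt}(2)]
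Let $V(s)$ be the column vector of all polynomials $[h_s(p)]_i$ from Section~\ref{sec:paths}, viewed as elements of $D$. Every path of a right-hand side meets at most one call. So the formula for plugging gives
\begin{equation}\label{eq:affine}
 V(\sigma(s_1,\dots,s_n))=c_\sigma+\sum_{l=1}^n\Lambda_{\sigma,l}V(s_l)
\end{equation}
for computable vectors $c_\sigma$ over $D$ and matrices $\Lambda_{\sigma,l}$ over $\mathcal R$. The two states are equivalent if and only if $PV(s)=0$ for all $s$, where the row $P$ subtracts the coordinate $(q',0)$ from the coordinate $(q,0)$.

Let $W_j$ be the left $\mathcal R$-module generated by the rows $P\Lambda$, where $\Lambda$ is a product of at most $j$ of the matrices $\Lambda_{\sigma,l}$. As $\mathcal R$ is Noetherian, $W_{j+1}=W_j$ for some $j$. We find such a $j$ by enumerating all $j$ together with all linear combinations that could witness the equality. Then $W_j\Lambda_{\sigma,l}\subseteq W_j$ for all $\sigma,l$.

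Fix an input leaf $s_0$. We claim that the states are equivalent if and only if $PV(s_0)=0$ and
\begin{equation}\label{eq:test}
 w\,\bigl(V(\sigma(s_0,\dots,s_0))-V(s_0)\bigr)=0
\end{equation}
for every input symbol $\sigma$ and each of the finitely many generators $w=P\Lambda$ of $W_j$. These conditions can be checked.

They are necessary. Take an input tree with one hole whose path corresponds to the product $\Lambda$, and plug in $\sigma(s_0,\dots,s_0)$ and $s_0$ in turn. By~\eqref{eq:affine}, the two values of $PV$ differ by the left side of~\eqref{eq:test}.

They are also sufficient. Equality~\eqref{eq:test} extends to all $w\in W_j$. By~\eqref{eq:affine},
\[
 V(\sigma(s_1,\dots,s_n))-V(s_0)
 =\bigl(V(\sigma(s_0,\dots,s_0))-V(s_0)\bigr)+\sum_l\Lambda_{\sigma,l}\bigl(V(s_l)-V(s_0)\bigr).
\]
Induction on $s$ now gives $w(V(s)-V(s_0))=0$ for all $w\in W_j$ and all $s$. Taking $w=P$ finishes the proof.
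\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M.~H. Albert and J.~Lawrence. A proof of Ehrenfeucht's conjecture. \emph{Theoret. Comput. Sci.} 41, 1985.
\bibitem{BM} E.~Bierstone and P.~D. Milman. Resolution of singularities in Denjoy--Carleman classes. \emph{Selecta Math.} 10, 2004.
\bibitem{BPS} A.~Boiret, R.~Pi\'orkowski, and J.~Schmude. Reducing transducer equivalence to register automata problems solved by ``Hilbert method''. In \emph{FSTTCS}, 2018.
\bibitem{DMR} E.~Daniyarova, A.~Myasnikov, and V.~Remeslennikov. Algebraic geometry over algebraic structures II: Foundations. arXiv:1002.3562.
\bibitem{Goldfarb} W.~D. Goldfarb. The undecidability of the second-order unification problem. \emph{Theoret. Comput. Sci.} 13, 1981.
\bibitem{Guba} V.~S. Guba. Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems. \emph{Mat. Zametki} 40, 1986.
\bibitem{HMOS} M.~Hague, A.~S. Murawski, C.-H.~L. Ong, and O.~Serre. Collapsible pushdown automata and recursion schemes. In \emph{LICS}, 2008.
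\bibitem{HK} T.~Harju and J.~Karhum\"aki. The equivalence problem of multitape finite automata. \emph{Theoret. Comput. Sci.} 78, 1991.
\bibitem{KM} O.~Kharlampovich and A.~Myasnikov. Tarski-type problems for free associative algebras. arXiv:1509.04112.
\bibitem{KNU} T.~Knapik, D.~Niwi\'nski, and P.~Urzyczyn. Higher-order pushdown trees are easy. In \emph{FoSSaCS}, 2002.
\bibitem{ML83} L.~Makar-Limanov. The skew field of fractions of the Weyl algebra contains a free noncommutative subalgebra. \emph{Comm. Algebra} 11, 1983.
\bibitem{ML85} L.~Makar-Limanov. Algebraically closed skew fields. \emph{J. Algebra} 93, 1985.
\bibitem{Maneth} S.~Maneth. Equivalence problems for tree transducers: a brief survey. arXiv:1405.5597.
\bibitem{MMU} A.~A. Mikhalev, M.~Mustafa, and U.~Umirbaev. Representations via differential algebras and equationally Noetherian algebras. arXiv:2301.06693.
\bibitem{Parys} P.~Parys. On the expressive power of higher-order pushdown systems. \emph{Log. Methods Comput. Sci.} 16(3), 2020.
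\bibitem{Ritt} J.~F. Ritt. \emph{Differential Algebra}. American Mathematical Society, 1950.
\bibitem{Scanlon} T.~Scanlon. A model complete theory of valued $D$-fields. \emph{J. Symbolic Logic} 65, 2000.
\bibitem{SMK} H.~Seidl, S.~Maneth, and G.~Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. \emph{J. ACM} 65(4), 2018.
\bibitem{SPM} H.~Seidl, R.~Palenta, and S.~Maneth. Deciding equivalence of separated non-nested attribute systems in polynomial time. arXiv:1902.03858.
\bibitem{Sen} G.~S\'enizergues. $L(A)=L(B)$? Decidability results from complete formal systems. \emph{Theoret. Comput. Sci.} 251, 2001.
\bibitem{Uezato} Y.~Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314.
\bibitem{XS} M.~Xiao and Y.~Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678.
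\end{thebibliography}

\end{document}
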